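\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}
\title{\textbf{\Large Complex magnetic fields: The sharp
Hardy-Laptev-Weidl inequality and its dependence on the gauge}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We identify the optimal constant in the Hardy inequality for integrable
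complex magnetic fields in the plane. We bound it from below by an
explicit, best possible function of the total flux and of the imaginary
flux through sectors. We also determine the gauges in which the inequality
holds. The criterion is explicit for a class containing all potentials with
imaginary part $O(1/|x|)$, and for compactly supported fields there is a
capacity criterion valid in every gauge. The lower bound comes from a sharp
inequality for non-self-adjoint momenta on the circle.
\end{abstract}

\section{Introduction}

In the plane, an arbitrarily weak attractive potential binds a quantum
particle, so the Laplacian admits no Hardy inequality. A magnetic field can
change this. Laptev and Weidl~\cite{LW} proved that a compactly supported
real field $B=\rot A$ with non-integer flux gives, for some $c>0$,
\begin{equation}\label{H}
 \forall\psi\in C_0^\infty(\R^2),\qquad
 \int_{\R^2}|\nabla_{\!A}\psi|^2\,\der x
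 \ge c\int_{\R^2}\frac{|\psi|^2}{1+|x|^2}\,\der x ,
\end{equation}
where $\nabla_{\!A}:=\nabla-iA$. For real fields the choice of~$A$ is
immaterial, and the strength of the effect at infinity depends only on the
distance from the flux to the integers.

Krej\v{c}i\v{r}\'{\i}k extended the result to complex fields. His main
theorem \cite[Thm.~1]{K} states that \eqref{H} holds if
$B\in C_0^\infty(\R^2;\C)$, the flux
$\Phi:=\frac1{2\pi}\int_{\R^2}B$ lies in $\C\setminus\Z$, and $A$ is the
transverse potential
\[
 A_0(x):=x^\perp\int_0^1B(sx)\,s\,\der s,\qquad x^\perp:=(-x_2,x_1).
\]
Both features of the real case are now lost: the constant is not governed
by the flux alone, and the gauge matters. This paper determines how.
Throughout, fields and potentials in the plane are smooth and
complex-valued, and $D_R:=\{|x|<R\}$.

\subsection{The optimal constant}

Let $\Sph:=\R/2\pi\Z$. For $a\in L^1(\Sph;\C)$, with mean value
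$\langle a\rangle$, set
\[
 \lambda(a):=\inf_{\varphi\ne0}
 \frac{\int_\Sph|\varphi'-ia\varphi|^2}{\int_\Sph|\varphi|^2},
 \qquad
 N_\pm(a):=\max_I\Big(\pm\int_I\Im a\Big),
 \qquad n(a):=\min\{N_+(a),N_-(a)\}.
\]
Here $\varphi$ is absolutely continuous on~$\Sph$, and $I$ runs over all
arcs, including the empty arc and the whole circle. To an integrable field
we attach
$a_B(\theta):=\int_0^\infty B(r\cos\theta,r\sin\theta)\,r\,\der r$.
Then $\langle a_B\rangle=\Phi$, and $n(a_B)$ is the largest flux of $\Im B$
through a sector with vertex at the origin, measured against the direction
of the total imaginary flux. Finally, define
\begin{equation}\label{k}
 k(\Phi,n):=\frac1\pi\arcsin
 \frac{|\sin\pi\Phi|}{\sqrt{\cosh n\,\cosh(n+2\pi|\Im\Phi|)}}
 \in[0,\tfrac12].
\end{equation}

\begin{Theorem}\label{T1}
Let $B$ be integrable, put $\lambda_B:=\lambda(a_B)$ and $n:=n(a_B)$,
and consider the inequality
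\begin{equation}\label{Hrho}
 \forall\psi\in C_0^\infty(\R^2),\qquad
 \int_{\R^2}|\nabla_{\!A_0}\psi|^2\,\der x
 \ge c\int_{\R^2}\frac{|\psi|^2}{\rho^2+|x|^2}\,\der x .
\end{equation}
\begin{enumerate}
\item[\emph{(i)}]
If $c<\lambda_B$, then \eqref{Hrho} holds for all large~$\rho$.
If $c>\lambda_B$, it fails for every $\rho>0$.
If $\supp B\subset D_R$, it holds with $c=\lambda_B$ and
$\rho^2=(2+\lambda_B)R^2$.
\item[\emph{(ii)}]
One has
\[
 k(\Phi,n)^2\le\lambda_B\le\dist(\Phi,\Z)^2 .
\]
Radial fields attain the upper bound. For all $\Phi\in\C$, $n\ge0$ and
$R>0$, the lower bound is the infimum of $\lambda_B$ over the fields in
$C_0^\infty(D_R)$ with these values of $\Phi$ and~$n$.
\end{enumerate}
In particular, \eqref{H} holds for $A=A_0$ with some $c>0$ if, and only if,
$\Phi\notin\Z$.
\end{Theorem}

Thus every field supported in $D_R$ has the Hardy weight
$k^2/(\frac94R^2+|x|^2)$. If $R\le\frac23$, then $k(\Phi,n)^2$ is exactly the
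best constant in~\eqref{H} valid for all such fields with given $\Phi$
and~$n$. For real fields $k=\dist(\Phi,\Z)$. If $\Im B$ does not change
sign, then $n=0$ and
$\cos2\pi k=\cos(2\pi\Re\Phi)/\cosh(2\pi\Im\Phi)$.
In general $n\le\frac12\|\Im B\|_{L^1}$. Since $k\to0$ as $n\to\infty$,
there is no positive lower bound in terms of the flux alone.

In~\cite{K} the positivity of $\lambda_B$ comes from compactness. For
$\Im\Phi=0$ a remark there also gives, in our notation, the non-sharp bound
$\lambda_B\ge e^{-2n}\dist(\Phi,\Z)^2$. Suragan~\cite{S} recently treated
complex Aharonov-Bohm potentials, that is, constant~$a$, in~$L^p$, and noted
that the constant for $p=2$ is $\dist(\Phi,\Z)^2$. For real fields of size
$O(|x|^{-\tau})$, $\tau>2$, Fanelli and Kova\v{r}\'{\i}k~\cite{FK}
obtained~\eqref{Hrho} with $c=\frac12\beta\dist(\Phi,\Z)^2$, where
$\beta\le1$ depends on $B$ and~$\rho$. Real fields with integer flux, and
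weights singular at the origin, are studied in \cite{CK,Kov,KR}.

\subsection{The role of the gauge}

For potentials other than~$A_0$, the paper~\cite{K} obtains only a
logarithmically weaker weight. Its hypothesis
$\Im A=o(1/(|x|\log|x|))$ moreover excludes a non-zero imaginary flux.
We measure the deviation from the transverse gauge by
\[
 F(x):=\int_0^1x\cdot\Im A(sx)\,\der s ,
\]
and call $A$ \emph{tempered} if
$\sup_{r\ge1}\osc_{r\le|x|\le2r}F<\infty$.
For an integrable field, the tempered potentials include $A_0$, the
Biot-Savart potential, and every $A$ with $\Im A=O(1/|x|)$.

\begin{Theorem}\label{T2}
Let $B\not\equiv0$ be integrable and let $A$ be a tempered potential
of~$B$. Then \eqref{H} holds with some $c>0$ if, and only if,
\begin{equation}\label{alt}
 \Phi\notin\Z\qquad\mbox{or}\qquad
 \lim_{L\to\infty}\ \inf_{|x|\ge1}|F(Lx)-F(x)|=\infty .
\end{equation}
\end{Theorem}

The second alternative is an exponential dichotomy along rays, in the sense
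of~\cite{Cop}. It is met by $A=A_0+i\gamma\nabla\log(1+|x|^2)$ for any real
$\gamma\ne0$, whatever the flux. The rate $O(1/|x|)$ is optimal: for every
compactly supported field, any slower decay of $\Im A$ allows gauges in
which \eqref{H} fails (Proposition~\ref{P.counter}).

It is nevertheless possible to decide~\eqref{H} in an arbitrary gauge.
Let $\supp B\subset D_R$ and $E:=\{|x|>R\}$. Call a domain
$\Omega\subset E$ \emph{trivial} if the equation $\nabla_{\!A}e_\Omega=0$ has
a non-zero solution in~$\Omega$. If $\Phi\in\Z$, all domains are trivial.
Otherwise the trivial ones are those in which no closed curve winds around
the origin. For compact $K\subset\Omega$ let $\capa(K,\Omega)$ be the infimum
of $\int_\Omega|e_\Omega|^2|\nabla u|^2$ over real Lipschitz functions~$u$ of
compact support in~$\Omega$ with $u\ge1$ on~$K$.

\begin{Theorem}\label{T3}
Let $B\not\equiv0$ be supported in $D_R$ and let $A$ be any potential
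of~$B$. Then \eqref{H} holds with some $c>0$ if, and only if, there is a
constant~$C$ such that
\begin{equation}\label{cap}
 \int_K\frac{|e_\Omega|^2}{|x|^2}\,\der x\le C\capa(K,\Omega)
\end{equation}
for all trivial domains $\Omega\subset E$ and all compact $K\subset\Omega$.
\end{Theorem}

Since $\nabla\log|e_\Omega|=-\Im A$, the real part of the field enters this
criterion only through the question whether $\Phi\in\Z$. Conditions of the
type~\eqref{cap} are due to Maz'ya~\cite{M}. The passage to domains which do
not encircle the origin has a precedent in the study of nodal sets for
half-integer flux~\cite{HHOO}.

For non-integrable fields, and for non-tempered gauges of fields without
compact support, we prove only a sufficient condition
(Remark~\ref{R.general}).

\subsection{A sharp inequality for momenta on the circle}

The number $\sqrt{\lambda(a)}$ is the smallest singular value of the
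momentum $-i\,\der/\der\theta-a$. The eigenvalues of this operator depend
only on $\langle a\rangle$, see~\cite{K}. It is not normal in general,
however, and the singular value can be much smaller than they are.

\begin{Theorem}\label{T4}
Every $a\in L^1(\Sph;\C)$ satisfies
\[
 k\big(\langle a\rangle,n(a)\big)^2\le\lambda(a)
 \le\dist(\langle a\rangle,\Z)^2 .
\]
Constant functions attain the upper bound. The lower bound is the infimum
of $\lambda(a)$ over smooth~$a$ with prescribed $\langle a\rangle$ and~$n(a)$.
\end{Theorem}

For $\langle a\rangle=\frac12$ one gets $k=\frac2\pi\arctan e^{-n}$. After
doubling the period, this is the constant in the weighted Wirtinger
inequality of Piccinini and Spagnolo~\cite{PS} (see also~\cite{R}) for
weights between $1$ and~$e^{2n}$. Theorem~\ref{T4} gives the corresponding
constant for every complex Floquet multiplier.

\section{Singular values of momenta on the circle}

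Write $\Phi:=\langle a\rangle=\alpha+ib/(2\pi)$ with real $\alpha$ and~$b$.
Replacing $a(\theta)$ by $-a(-\theta)$ if necessary, we assume $b\ge0$. With
\[
 \mathsf C:=\cosh n\cosh(n+b),\qquad \mathsf S:=\sinh n\sinh(n+b),
\]
we have $\mathsf C-\mathsf S=\cosh b$. Since
$2|\sin\pi\Phi|^2=\cosh b-\cos2\pi\alpha$, definition~\eqref{k} becomes
\begin{equation}\label{cosk}
 \mathsf C\cos\big(2\pi k(\Phi,n)\big)=\cos2\pi\alpha+\mathsf S .
\end{equation}

\subsection{Definition and convexity}

Let $\mathcal H_\alpha$ consist of the $\varphi\in L^2_{\rm loc}(\R)$ with
$\varphi(\theta+2\pi)=e^{-2\pi i\alpha}\varphi(\theta)$. We identify it with
$L^2((0,2\pi))$. A \emph{profile} is a real, locally bounded, measurable
function~$f$ with $f(\theta+2\pi)=f(\theta)+b$. Put
\[
 \sigma(\alpha,f):=\inf\Big\{\frac{\|e^{-f}(e^f\varphi)'\|}{\|\varphi\|}:
 0\ne\varphi\in\mathcal H_\alpha,\ e^f\varphi\in W^{1,2}_{\rm loc}(\R)\Big\}.
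\]
Multiplication by $\exp(-i\int_0^\theta\Re a)$ shows that
$\lambda(a)=\sigma(\alpha,f)^2$ for $f(\theta)=\int_0^\theta\Im a$.

If $\Phi\in\Z$, then $\sigma=k=0$. Otherwise $u=e^f\varphi$ satisfies
$u(\theta-2\pi)=e^{2\pi i\Phi}u(\theta)$, so
$\varphi\mapsto e^{-f}(e^f\varphi)'$ has the Hilbert-Schmidt inverse
\[
 (T_fg)(\theta)=\frac1{1-e^{2\pi i\Phi}}
 \int_{\theta-2\pi}^{\theta}e^{f(s)-f(\theta)}g(s)\,\der s .
\]
Hence $\sigma(\alpha,f)=1/\|T_f\|$, and the infimum is attained.
(For constant~$a$ this kernel is used in~\cite{S}.)

\begin{Lemma}\label{L.convex}
Let $\Phi\notin\Z$. Then $\sigma(\alpha,f)$ is continuous under convergence
of~$\Phi$ together with locally bounded, almost everywhere convergence
of~$f$. If $f$ is a convex combination of profiles $f_1,\dots,f_m$ with the
same~$b$, then $\sigma(\alpha,f)\ge\min_j\sigma(\alpha,f_j)$.
\end{Lemma}
\begin{proof}
The kernels converge in $L^2$, which gives continuity. For the second claim
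it suffices to take $m=2$. The function $h=f_2-f_1$ is real, bounded and
periodic, and $T_{f_1+zh}=e^{-zh}T_{f_1}e^{zh}$. The right-hand side is entire
in~$z$, and its norm depends only on $\Re z$. The three lines theorem gives
$\|T_{f_1+zh}\|\le\max\{\|T_{f_1}\|,\|T_{f_2}\|\}$ for $0\le z\le1$.
\end{proof}

\subsection{Profiles with two jumps}

Let $f$ be a step function and $\Phi\notin\Z$. If $\varphi$ is a minimiser
and $\sigma=\sigma(\alpha,f)$, put $\chi:=\sigma^{-1}e^{-f}(e^f\varphi)'$.
The Euler-Lagrange equation says that $X:=(\varphi,\chi)$ solves
\begin{equation}\label{sys}
 \begin{aligned}
 &\varphi'=\sigma\chi,\quad\chi'=-\sigma\varphi
   &&\mbox{between the jumps of }f,\\
 &X(p+)=\diag(e^{-N},e^{N})\,X(p-)
   &&\mbox{if $f$ jumps by $N$ at }p,\\
 &X(\theta+2\pi)=e^{-2\pi i\alpha}X(\theta).
 \end{aligned}
\end{equation}
Conversely, for any~$\Phi$, a non-zero solution of~\eqref{sys} with
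$\sigma>0$ shows that $\sigma\ge\sigma(\alpha,f)$. Indeed, $\bar\varphi\chi$ is
continuous and periodic with derivative $\sigma(|\chi|^2-|\varphi|^2)$, so
$\|\chi\|=\|\varphi\|$.

\begin{Lemma}\label{L.two}
Let $f$ be a step profile with jumps $n+b$ and $-n$ in each period, at a
distance $\ell\in[0,2\pi]$ (coinciding jumps add up). Then
$\sigma(\alpha,f)\ge k(\Phi,n)$, with equality if $\ell=\pi$.
\end{Lemma}
\begin{proof}
Let $\Phi\notin\Z$. The transfer matrix of~\eqref{sys} over one period is
the product of the two jump matrices, alternating with rotations by the
angles $x=\sigma\ell$ and $y=\sigma(2\pi-\ell)$. It is real with determinant
one. It therefore has the eigenvalue $e^{-2\pi i\alpha}$ exactly when half of
its trace equals $\cos2\pi\alpha$, that is,
\[
 \cos2\pi\alpha=\cos x\cos y\cosh b-\sin x\sin y\cosh(2n+b)
 =\mathsf C\cos2\pi\sigma-\mathsf S\cos\big(2\sigma(\pi-\ell)\big).
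\]
By~\eqref{cosk}, every solution $\sigma>0$ has $\cos2\pi\sigma\le\cos2\pi k$,
whence $\sigma\ge k$. For $\ell=\pi$ the value $\sigma=k$ is a solution.
\end{proof}

\subsection{Profiles with many jumps}

\begin{Lemma}\label{L.sub}
For real $\alpha_1$ one has
$k(\Phi,n)\le k(\Phi-\alpha_1,n)+k(\alpha_1,n)$.
\end{Lemma}
\begin{proof}
Put $z=\pi(\Phi-\alpha_1)$, $w=\pi\alpha_1$, $x=\pi k(\Phi-\alpha_1,n)$ and
$y=\pi k(\alpha_1,n)$. Then $\sin x=|\sin z|/\sqrt{\mathsf C}$ and
$\sin y=|\sin w|/\cosh n$, so $\cos y\ge|\cos w|$. We have
$|\sin z|^2+|\cos z|^2=\cosh b$ and
$\mathsf S\ge\sinh^2n\cosh b\ge\sinh^2n\,|\cos z|^2$. Hence
\[
 \mathsf C\cos^2x=\mathsf S+|\cos z|^2\ge\cosh^2n\,|\cos z|^2 .
\]
Therefore
$\sqrt{\mathsf C}\sin(x+y)\ge|\sin z||\cos w|+|\cos z||\sin w|
\ge|\sin\pi\Phi|$. As $0\le x+y\le\pi$, the claim follows.
\end{proof}

Let $\mathcal F_j$ be the set of profiles
$b\lfloor\theta/2\pi\rfloor+n\mathbf 1_J(\theta)$, where $J\subset\Sph$ is a
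union of at most $j$ arcs.

\begin{Lemma}\label{L.many}
For every $j\ge1$ and $f\in\mathcal F_j$ one has
$\sigma(\alpha,f)\ge k(\Phi,n)$.
\end{Lemma}
\begin{proof}
We use induction on~$j$, for all $\alpha\in\R$ and $b\ge0$ at once, and may
assume $\Phi\notin\Z$. For $j=1$ we have $f'=b\delta_0+n\delta_s-n\delta_t$
on~$\Sph$. This is a convex combination of $(n+b)\delta_0-n\delta_t$ and
$(n+b)\delta_s-n\delta_t$. Additive constants in~$f$ are irrelevant, so
Lemmas~\ref{L.convex} and~\ref{L.two} apply.

Let $j\ge2$. The endpoints of the arcs range over a compact set, so
$\sigma(\alpha,\cdot)$ attains its minimum~$\sigma$ on~$\mathcal F_j$ at
some~$f$. Suppose that $\sigma<k(\Phi,n)$, so that $\sigma<\frac12$. Then
$f\notin\mathcal F_{j-1}$. Hence $n>0$, and $f$ has three consecutive jump
points $p_1<p_2<p_3$ in $(0,2\pi)$, with jumps $N,-N,N$, where $N=\pm n$.
Let $X$ be the solution of~\eqref{sys} given by a minimiser~$\varphi$.

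\emph{The length $|X|$ is constant.}
The jump points divide $(0,2\pi)$ into intervals~$I_i$, on each of which
$|X|$ is constant. Stretch $I_i$ by the factor $1+\eps_i$, where
$\sum\eps_i|I_i|=0$, and transport $f$ and~$\varphi$ accordingly. The new
profile lies in~$\mathcal F_j$, so for small $\eps_i$
\[
 \sum_i\Big(\frac1{1+\eps_i}\int_{I_i}|\varphi'|^2
 -\sigma^2(1+\eps_i)\int_{I_i}|\varphi|^2\Big)\ge0 ,
\]
with equality when all $\eps_i$ vanish. Differentiation gives
$\sum\eps_i\int_{I_i}|X|^2=0$ whenever $\sum\eps_i|I_i|=0$. Thus $|X|$ has the
same value on all~$I_i$, and we normalise it to be one.

\emph{The solution contains a loop.}
Put $Z:=|\varphi|^2-|\chi|^2+2i\Re(\bar\varphi\chi)$. The quantity
$\Im(\bar\varphi\chi)$ is constant, and $Z'=-2i\sigma Z$ between the jumps.
A jump by $N\ne0$ preserves $\bar\varphi\chi$. Since it also preserves~$|X|$,
we must have $|\varphi|^2=e^{2N}|\chi|^2$ just before it. Consequently the
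jump takes $\Re Z$ from $\tanh N$ to $-\tanh N$, and $Z$ to $-\bar Z$.
On each of $(p_1,p_2)$ and $(p_2,p_3)$, the non-zero number~$Z$ therefore
rotates by an angle strictly between $0$ and $2\pi$ and returns to the same
real part. So it passes to its complex conjugate. From $p_1-$ to $p_3-$ it
runs through $Z,-\bar Z,-Z,\bar Z,Z$. It follows that $|\varphi|$, $|\chi|$ and
$\bar\varphi\chi$ agree at these two points, and
\[
 X(p_3-)=e^{-2\pi i\alpha_1}X(p_1-)\qquad\mbox{for some }\alpha_1\in\R .
\]

\emph{Removing the loop.}
Let $\ell=p_3-p_1$. The restriction of~$X$ to $[p_1,p_3)$ generates a
solution of period~$\ell$, with jumps $\pm n$ and flux~$\alpha_1$. Now delete
this interval and multiply the part of~$X$ to its right by
$e^{2\pi i\alpha_1}$. This gives a solution of period $2\pi-\ell$, with one arc
fewer and flux $\Phi-\alpha_1$. Rescale both periods to~$2\pi$.
Lemma~\ref{L.two} and the induction hypothesis yield
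\[
 \frac{\sigma\ell}{2\pi}\ge k(\alpha_1,n),\qquad
 \frac{\sigma(2\pi-\ell)}{2\pi}\ge k(\Phi-\alpha_1,n).
\]
Adding and using Lemma~\ref{L.sub}, we get $\sigma\ge k(\Phi,n)$, a
contradiction.
\end{proof}

\subsection{General profiles}

\begin{proof}[Proof of Theorem~\ref{T4}]
The trial functions $\exp(i\int_0^\theta a+i(m-\Phi)\theta)$, $m\in\Z$, give
the upper bound. For constant~$a$ it is an equality by Fourier expansion.
It remains to treat the lower bound for $\Phi\notin\Z$.

Let $f(\theta)=\int_0^\theta\Im a$ and $n=n(a)$. Passing to complementary
arcs gives $N_+-N_-=b\ge0$. Hence $n=N_-$, and $f(t)-f(s)\ge-n$ for all
$s\le t$. The function $g(\theta):=\sup_{s\le\theta}f(s)$ is a continuous
non-decreasing profile. The function $h:=f-g+n$ is continuous and periodic,
with $0\le h\le n$.

Up to constants, $g$ is a uniform limit of convex combinations of translates
of $b\lfloor\theta/2\pi\rfloor$. The function~$h$ is a uniform limit of step
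functions with values in $[0,n]$, and these are convex combinations of
functions $n\mathbf 1_J$. So, up to constants, $f$ is a uniform limit of
convex combinations of translates of elements of $\bigcup_j\mathcal F_j$.
Lemmas~\ref{L.convex} and~\ref{L.many} give $\sigma(\alpha,f)\ge k(\Phi,n)$.

For sharpness take
$a_\eps(\theta)=\alpha+i(n+b)\delta_\eps(\theta)-in\,\delta_\eps(\theta-\pi)$,
where $\delta_\eps\ge0$ is a smooth periodic bump of integral one whose
support shrinks to~$0$. Then $\langle a_\eps\rangle=\Phi$ and $n(a_\eps)=n$.
By Lemmas~\ref{L.convex} and~\ref{L.two}, $\lambda(a_\eps)\to k(\Phi,n)^2$.
\end{proof}

\section{Hardy inequalities in the plane}

\subsection{Polar coordinates and local inequalities}

Following \cite{LW,K}, we separate the radial and angular derivatives.
For any potential~$A$ put $a_r(\theta):=x^\perp\cdot A(x)$ at
$x=(r\cos\theta,r\sin\theta)$. By Stokes' theorem,
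$\langle a_r\rangle=\frac1{2\pi}\int_{D_r}B$. For every $r>0$,
\begin{equation}\label{local}
 \int_\Sph|\nabla_{\!A}\psi|^2\,\der\theta\ge
 \int_\Sph\Big(\Big|\frac xr\cdot\nabla_{\!A}\psi\Big|^2
 +\frac{\lambda(a_r)}{r^2}\,|\psi|^2\Big)\der\theta .
\end{equation}
For $A=A_0$ the first term on the right is $|\partial_r\psi|^2$, and
$a_r(\theta)=\int_0^rB(s\cos\theta,s\sin\theta)\,s\,\der s$. If moreover $B$ is
integrable, then $a_r\to a_B$ in $L^1(\Sph)$, so Lemma~\ref{L.convex} gives
\begin{equation}\label{liminf}
 \liminf_{r\to\infty}\lambda(a_r)\ge\lambda_B .
\end{equation}
(For $\Phi\in\Z$ this is trivial.)

\subsection{From exterior to global inequalities}

The first lemma is the cut-off argument of \cite{CK,K}.

\begin{Lemma}\label{L.ext}
Let $B\not\equiv0$. Suppose that, for some $R,c>0$,
$\int|\nabla_{\!A}\psi|^2\ge c\int|\psi|^2/|x|^2$ for all
$\psi\in C_0^\infty(\{|x|>R\})$. Then \eqref{H} holds with a positive
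constant.
\end{Lemma}
\begin{proof}
Take $R'>R$ with $B\not\equiv0$ in $D_{R'}$. By \cite[Lem.~2]{K},
$\int_{D_{R'}}|\psi|^2\le C\int_{D_{R'}}|\nabla_{\!A}\psi|^2$ for all
smooth~$\psi$. (Otherwise compactness yields a non-zero solution of
$\nabla_{\!A}e=0$ in $D_{R'}$. Such a solution never vanishes, which forces
$B=0$ there.) Let $\xi$ be a smooth cut-off vanishing near $\overline{D_R}$
and equal to one outside~$D_{R'}$. Then
\[
 \int\frac{|\psi|^2}{1+|x|^2}\le\int\frac{|\xi\psi|^2}{|x|^2}
 +\int_{D_{R'}}|\psi|^2
 \le\frac2c\int|\nabla_{\!A}\psi|^2+C'\int_{D_{R'}}|\psi|^2 .\qedhere
\]
\end{proof}

\begin{Remark}\label{R.general}
By Theorem~\ref{T4} and~\eqref{local}, every potential, with no assumption
on the field or the gauge, has the Hardy weight
$k(\langle a_r\rangle,n(a_r))^2/r^2$, where $r=|x|$. So \eqref{H} holds
whenever $\liminf_{r\to\infty}k(\langle a_r\rangle,n(a_r))>0$. In the
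transverse gauge this covers every field with $\Im B\ge0$ and
$\Im B\not\equiv0$, however fast it grows.
\end{Remark}

The second lemma keeps the constant intact.

\begin{Lemma}\label{L.rad}
For $\lambda\ge0$, $R>0$ and $g\in C_0^1([0,\infty))$,
\[
 \int_0^\infty|g'|^2\,r\,\der r+\lambda\int_R^\infty\frac{|g|^2}{r}\,\der r
 \ge\lambda\int_0^\infty\frac{|g|^2\,r}{(2+\lambda)R^2+r^2}\,\der r .
\]
\end{Lemma}
\begin{proof}
By scaling let $R=1$. Put $t=\log r$, $s=e^{-2|t|}$ and $m=2+\lambda$.
With a dot denoting $\der/\der t$, the claim is
$\int(|\dot g|^2+q|g|^2)\,\der t\ge0$, where $q=-\lambda s/(m+s)$ for $t<0$ and
$q=\lambda ms/(1+ms)$ for $t>0$. Let $y=-\gamma s$ with
$\gamma=\lambda/(4+\lambda)$. Since $\gamma(m+1)\le\lambda$ and $0<s\le1$,
\[
 (2-\gamma s)(m+s)\ge2m-\lambda=4+\lambda,\qquad
 (2+\gamma s)(1+ms)\le6+3\lambda\le(4+\lambda)m .
\]
These bounds give $\dot y+y^2\le q$ for $t<0$ and $t>0$, respectively. Hence
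$\int(|\dot g|^2+q|g|^2)\ge\int|\dot g-yg|^2\ge0$.
\end{proof}

\subsection{The Aharonov-Bohm limit}

From far away an integrable field looks like the field of
$A_\infty:=\Phi\,x^\perp/|x|^2$. Its rescaled potentials need not converge in
$L^2_{\rm loc}$, however, so trial functions have to be damped where the field
concentrates.

\begin{Lemma}\label{L.blow}
Let $B$ be integrable and $A^r(x):=rA_0(rx)$. There is an absolutely
continuous function~$G$ on~$\Sph$, with $G'=\Phi-a_B$, which has the following
property. For every $u\in C_0^\infty(\R^2\setminus\{0\})$ there are $C^1$
functions~$u_r$, supported in $\supp u$, such that
\[
 u_r\to e^{-iG(\theta)}u,\qquad
 \nabla_{\!A^r}u_r\to e^{-iG(\theta)}\nabla_{\!A_\infty}u
 \qquad\mbox{in $L^2$ as }r\to\infty .
\]
\end{Lemma}
\begin{proof}
The Biot-Savart potential
$\hat A[B](x):=\frac1{2\pi}\int\frac{(x-y)^\perp}{|x-y|^2}B(y)\,\der y$
is smooth and equals $A_0+\nabla\Gamma$, where
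\[
 \Gamma(x)=\int_0^1x\cdot\hat A[B](sx)\,\der s
 =\frac1{2\pi}\int_{\R^2}\vartheta(x,y)B(y)\,\der y .
\]
Here $\vartheta(x,y)\in(-\pi,\pi)$ is the increment of $\arg(sx-y)$ over
$0\le s\le1$. Thus $|\Gamma|\le\frac12\|B\|_{L^1}$. As $r\to\infty$,
$\vartheta(rx,y)$ tends, for almost every~$y$, to $\theta-\arg(-y)$ reduced to
$(-\pi,\pi)$. This sawtooth function of~$\theta$ has derivative
$1-2\pi\delta_{\arg y}$. Hence $\Gamma(rx)$ converges boundedly to a function
$G(\theta)$ with $G'=\Phi-a_B$.

Let $\supp u\subset\{2/L<|x|<L/2\}$. Write $r^2B(r\,\cdot)=B'_r+B''_r$, where
$B_r'$ is the part in $\{1/L<|y|<L\}$. Then $\eps_r:=\|B_r'\|_{L^1}\to0$. By
dominated convergence, $\hat A[B_r'']\to A_\infty$ uniformly on $\supp u$.
Let $m_1,\dots,m_4\ge0$ be the positive and negative parts of $\Re B'_r$ and
$\Im B_r'$, and put
\[
 h_j(x):=\frac1{2\pi}\int\log\frac{2L}{|x-y|}\,m_j(y)\,\der y .
\]
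In $D_L$ these functions are $C^1$ and non-negative. They satisfy
$-\Delta h_j=m_j$, $\|h_j\|_{W^{1,1}(D_L)}\le C\eps_r$ and
$|\hat A[B'_r]|\le\sum|\nabla h_j|$. Take $\zeta\in C_0^\infty(D_L)$ with
$0\le\zeta\le1$ and $\zeta=1$ on $\supp u$. Testing the equation with
$\zeta h_j/(1+h_j)$ gives
\[
 \int\zeta\,\frac{|\nabla h_j|^2}{(1+h_j)^2}
 \le\int m_j+\int|\nabla\zeta||\nabla h_j|\le C\eps_r .
\]
So $\eta_r:=(1+\sum h_j)^{-1}\le1$ tends to one in measure, while
$\nabla\eta_r$ and $\eta_r\hat A[B_r']$ tend to zero in $L^2(\supp u)$.
The functions $u_r:=e^{-i\Gamma(rx)}\eta_ru$ have the required properties,
because
\[
 \nabla_{\!A^r}u_r=e^{-i\Gamma(rx)}\Big(\eta_r\nabla_{\!\hat A[B''_r]}u
 +u\big(\nabla\eta_r-i\eta_r\hat A[B'_r]\big)\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $0\le c<\lambda_B$. By~\eqref{liminf} there is $R$ with
$\lambda(a_r)\ge c$ for $r\ge R$. If $\supp B\subset D_R$, this holds with
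$c=\lambda_B$. In both cases \eqref{local} and Lemma~\ref{L.rad}, applied on
each ray, give~\eqref{Hrho} with $\rho^2=(2+c)R^2$.

Conversely, assume~\eqref{Hrho}. Apply it to $u_r(x/r)$ from
Lemma~\ref{L.blow} and let $r\to\infty$. This gives
\[
 \int|e^{-iG}\nabla_{\!A_\infty}u|^2\,\der x
 \ge c\int\frac{|e^{-iG}u|^2}{|x|^2}\,\der x .
\]
Choose $u=g(\eps\log|x|)\phi(\theta)$ with $0\ne g\in C_0^\infty(\R)$ and
$\phi\in C^\infty(\Sph)$, and let $\eps\to0$. For $\varphi=e^{-iG}\phi$ we have
$\varphi'-ia_B\varphi=e^{-iG}(\phi'-i\Phi\phi)$, so we obtain
$\|\varphi'-ia_B\varphi\|^2\ge c\|\varphi\|^2$. By density this extends to
$\phi\in W^{1,2}(\Sph)$, hence to every~$\varphi$ for which the left-hand side
is finite. Thus $c\le\lambda_B$, and (i) is proved.

Part~(ii) follows from Theorem~\ref{T4}. Indeed, radial fields have
constant~$a_B$, and every smooth~$a$ equals $a_B$ for
$B=\beta(r)a(\theta)$ with $\beta\in C_0^\infty((0,R))$ and
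$\int\beta\,r\,\der r=1$. The last assertion follows because $k$ and
$\dist(\Phi,\Z)$ both vanish exactly when $\Phi\in\Z$.
\end{proof}

\subsection{Tempered gauges}

Every potential has the form $A=A_0+\nabla\mathcal G$ with
$\mathcal G(x)=\int_0^1x\cdot A(sx)\,\der s$, and $F=\Im\mathcal G$. Hence
\begin{equation}\label{gauge}
 |e^{i\mathcal G}u|=e^{-F}|u|,\qquad
 |\nabla_{\!A}(e^{i\mathcal G}u)|=e^{-F}|\nabla_{\!A_0}u| .
\end{equation}
Let $B$ be integrable. If $\Im A=O(1/|x|)$, then $\partial_rF=O(1/r)$, and the
variation of~$F$ on large circles is at most $O(1)+\|\Im B\|_{L^1}$. So $A$ is
tempered. The Biot-Savart potential is tempered because $\Gamma$ is bounded.

\begin{proof}[Proof of Theorem~\ref{T2}]
Interpolate the values $F(2^j,0)$ linearly in $\log|x|$. This gives a
Lipschitz function~$V$ on $[0,\infty)$ with $F(x)=V(\log|x|)+O(1)$ for
$|x|\ge1$. By~\eqref{gauge} and Lemma~\ref{L.ext}, \eqref{H} is equivalent to
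the existence of $R\ge1$ and $c>0$ such that
\begin{equation}\label{weighted}
 \int e^{-2V(\log|x|)}|\nabla_{\!A_0}u|^2\,\der x
 \ge c\int e^{-2V(\log|x|)}\frac{|u|^2}{|x|^2}\,\der x ,
 \qquad u\in C_0^1(\{|x|>R\}).
\end{equation}
The second alternative in~\eqref{alt} means that
\begin{equation}\label{dich}
 \inf_{t\ge0}|V(t+\ell)-V(t)|\to\infty\qquad\mbox{as }\ell\to\infty .
\end{equation}

\emph{Sufficiency.}
If $\Phi\notin\Z$, then \eqref{weighted} follows from \eqref{local}
and~\eqref{liminf}. If \eqref{dich} holds, fix $\ell$ with
$|V(t+\ell)-V(t)|\ge1$ for all $t\ge0$. The average
$W(t):=\ell^{-1}\int_t^{t+\ell}V$ differs from~$V$ by a bounded function. Its
derivative has constant sign and $|W'|\ge1/\ell$. For
$g\in C_0^1((0,\infty))$, integration by parts gives
\[
 \frac2\ell\int e^{-2W}|g|^2\le\Big|\int(e^{-2W})'|g|^2\Big|
 \le2\int e^{-2W}|g||g'| .
\]
So $\int e^{-2W}|g'|^2\ge\ell^{-2}\int e^{-2W}|g|^2$. Applied on each ray, this
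yields~\eqref{weighted}.

\emph{Necessity.}
Let $\Phi\in\Z$ and assume~\eqref{weighted}. Let $U$ be any locally uniform
limit of $V(t_j+\cdot)-V(t_j)$ with $t_j\to\infty$. Apply Lemma~\ref{L.blow} to
$u=g(\log|x|)e^{i\Phi\theta}$ with $r=e^{t_j}$, and insert $u_r(x/r)$
in~\eqref{weighted}. In the limit the angular integrals cancel, and
\[
 \int_\R e^{-2U}|g'|^2\ge c\int_\R e^{-2U}|g|^2 .
\]
This extends to compactly supported Lipschitz~$g$. Put
$I_m:=\int_{-m}^me^{-2U}$. The trapezoid equal to one on $[-m,m]$ and vanishing
outside $[-m-1,m+1]$ gives $I_{m+1}-I_m\ge cI_m$. Hence
$I_{m+1}-I_m\ge c(1+c)^{m-1}I_1$. Now $U(0)=0$, and $U$ has the Lipschitz bound
of~$V$. So there is an integer~$\ell$, independent of~$U$, with
$\min\{U(-\ell),U(\ell)\}\le-2$. By the Arzel\`a-Ascoli theorem there is $T$
such that
\[
 \min\{V(t-\ell),V(t+\ell)\}\le V(t)-1\qquad\mbox{for all }t\ge T .
\]
Put $d_j:=V(T+(j+1)\ell)-V(T+j\ell)$. For each $j\ge1$ we have $d_{j-1}\ge1$
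or $d_j\le-1$. So either all $d_j\ge1$, or $d_j\le-1$ from some index on.
Since $V$ is Lipschitz, both cases give~\eqref{dich}.
\end{proof}

Neither the decay $O(1/|x|)$ nor the integrability can simply be dropped.

\begin{Proposition}\label{P.counter}
Let $B$ be compactly supported.
\begin{enumerate}
\item[\emph{(i)}]
If $\omega(r)\to\infty$ as $r\to\infty$, then $B$ has a potential with
$|\Im A(x)|\le\omega(|x|)/|x|$ for large~$|x|$ for which \eqref{H} fails for
every $c>0$.
\item[\emph{(ii)}]
There is a field of size $O(1/(|x|^2\log|x|))$, with the same flux as~$B$
through every disk~$D_r$, for which \eqref{H} fails in the transverse gauge
for every $c>0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Write $t=\log|x|$. Let $M(t)$ be smooth and zero for $t\le0$, with
$0\le M'\le1$ and $M\to\infty$. Put $Q:=M(t)(1-\cos\theta)$. For~(i) take
$A=A_0+i\nabla Q$, with $M$ growing slowly enough. Let
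$e(\theta):=\exp(i\int_0^\theta a_B)$ and
\[
 \psi_T:=g(t-T)\,\zeta(\theta)\,e(\theta)\,e^{-Q},
\]
where $0\ne g\in C_0^\infty(\R)$ and $\zeta\in C_0^\infty((-\pi,\pi))$ equals
one near~$0$. For large~$T$ we have
$\nabla_{\!A}\psi_T=e(\theta)e^{-Q}\nabla\big(g(t-T)\zeta\big)$. As
$T\to\infty$, uniformly for $t-T\in\supp g$,
\[
 \int\zeta^2|e|^2e^{-2Q}\,\der\theta\sim\sqrt{\pi/M(T)} ,
\]
and the same integral with $\zeta'$ in place of~$\zeta$ is exponentially small
in $M(T)$. So the quotient of the two integrals in~\eqref{H} tends to
$\int|g'|^2/\int|g|^2$, which can be made arbitrarily small.

For~(ii) take $M(t)=\log t$ for large~$t$, and the transverse potential
$A_0+iM\sin\theta\,x^\perp/|x|^2$. Its field is $B+iM'\sin\theta/|x|^2$. The
covariant gradient of~$\psi_T$ acquires the extra radial term
$-M'(1-\cos\theta)\psi_T/|x|$. Since $M'\to0$, this does not change the limit.
\end{proof}

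\subsection{Arbitrary gauges}

We use Hopf's chord theorem~\cite{Hopf}: if a compact connected subset of
the plane contains two points differing by $mv$, where $m$ is a positive
integer and $v\in\R^2$, then it contains two points differing by~$v$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Inserting $\psi=e_\Omega u$ in~\eqref{H} gives~\eqref{cap}. Conversely,
assume~\eqref{cap}, and let $\Omega$ be trivial and $u\in C_0^\infty(\Omega)$.
Following Maz'ya~\cite{M}, apply~\eqref{cap} to the sets $\{|u|\ge2^j\}$ with
the trial functions $\min\{1,(2^{1-j}|u|-1)_+\}$. Multiplying by $4^{j+1}$ and
summing over $j\in\Z$, we get
\begin{equation}\label{dir}
 \int_\Omega\frac{|e_\Omega u|^2}{|x|^2}
 \le16\,C\int_\Omega|e_\Omega|^2|\nabla u|^2 .
\end{equation}
If $\Phi\in\Z$, take $\Omega=E$ and use Lemma~\ref{L.ext}.

Let $\Phi\notin\Z$, so that $\kappa:=e^{2\pi i\Phi}\ne1$. On the covering
$\tilde E:=\{(r,\theta):r>R,\ \theta\in\R\}$, equipped with the lifted metric,
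there is a nowhere vanishing~$e$ with $\nabla_{\!A}e=0$ and
$e(r,\theta+2\pi)=\kappa e(r,\theta)$. Lift $\psi\in C_0^\infty(E)$ to
$\tilde E$ and put $u:=\psi/e$. Then
$u(r,\theta+2\pi)=\kappa^{-1}u(r,\theta)$ and
$|e||\nabla u|=|\nabla_{\!A}\psi|$.

Choose an open disk $\Delta\subset\C$ centred at~$1$, with
$0\notin\overline\Delta$ and $\kappa\Delta\cap\Delta=\emptyset$. For
$z\in\C\setminus\{0\}$ the open set $\Sigma_z:=\{u/z\in\Delta\}$ is disjoint
from its shift by $2\pi$ in~$\theta$. By the chord theorem, applied to paths,
no component of~$\Sigma_z$ contains two points differing by a non-zero multiple
of this shift. Each component therefore projects bijectively onto a trivial
domain, with $e_\Omega=e$.

Take non-zero real functions $\eta\in C_0^\infty(\Delta)$ and
$\zeta\in C_0^\infty(\R)$, and put $\zeta_m(\theta):=\zeta(\theta/m)$. The
function $\zeta_m\,u\,\eta(u/z)$ has compact support in~$\Sigma_z$. Apply
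\eqref{dir} on each component and add. With $C'$ independent of $z$, $m$
and~$\psi$, this gives
\[
 \int_{\tilde E}\zeta_m^2\,\frac{|\psi|^2}{r^2}\,\eta(u/z)^2
 \le C'\int_{\tilde E}\Big(\zeta_m^2|\nabla_{\!A}\psi|^2
 +|\nabla\zeta_m|^2|\psi|^2\Big)\mathbf 1_\Delta(u/z).
\]
Integrate in~$z$ against the Haar measure $\der^2z/|z|^2$ of
$\C\setminus\{0\}$. Where $u\ne0$, the factors $\eta(u/z)^2$ and
$\mathbf 1_\Delta(u/z)$ integrate to positive finite constants independent
of~$u$. Where $u=0$, both integrands vanish. Finally, divide by~$m$ and let
$m\to\infty$. The functions $|\psi|$ and $|\nabla_{\!A}\psi|$ are periodic
in~$\theta$, and $|\nabla\zeta_m|=O(1/m)$. We conclude that
\[
 \int_E\frac{|\psi|^2}{|x|^2}\le C''\int_E|\nabla_{\!A}\psi|^2 ,
\]
and Lemma~\ref{L.ext} completes the proof.
\end{proof}

\end{document}
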